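\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\co}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fY}{\mathfrak Y}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
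\newtheorem{BigTheorem}{Theorem}
\renewcommand{\theBigTheorem}{\Alph{BigTheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Deforming endomorphisms in arbitrary dimension]{Deforming endomorphisms of supersingular Barsotti-Tate groups of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg_0$ be the $p$-divisible group of a supersingular elliptic curve. We study the locus in the deformation space of $\fg_0\otimes\Z_{p^n}$ over which a nonscalar endomorphism of $\fg_0$ lifts. Howard found its irreducible components for $n=2$, and their multiplicities when in addition $p$ is odd. We find the components for all $n$ and all $p$. The vertical ones are indexed by periodic lattice paths, have dimension up to $\lfloor n/2\rfloor$, and need not all have the same dimension. For every even $n$ we give a closed formula for the multiplicities of the vertical components of dimension $n/2$, assuming that the endomorphism generates a ramified field if $p=2$ and $n>2$. For $n=2$ we obtain the multiplicities and the total proper intersection number with no restriction on $p$.
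\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an algebraic closure $\F$ of $\F_p$, and put $W=W(\F)$. Write $\fg_0$ for the $p$-divisible group of a supersingular elliptic curve over $\F$, and let the ring of integers $\co_{E_0}=\Z_p[\eta]$ of a quadratic field extension $E_0/\Q_p$ act on it. Fix $c\ge0$. The deformations of $\fg_0$ to which $p^c\eta$ lifts form a divisor $\fY_0$ in the deformation space $\fM_0\cong\Spf W[[x]]$. By Gross \cite{Gr} and Keating \cite{Ke}, its components are the quasi-canonical lifts of levels $0,\dots,c$.

Now let $n\ge2$ and $q=p^n$, let $\Z_q$ be the unramified extension of $\Z_p$ of degree $n$, and set
\[
\fg=\fg_0\otimes\Z_q,\qquad \co_E=\co_{E_0}\otimes\Z_q,\qquad E=\co_E[1/p],\qquad \co_s=\Z_q+p^s\co_E .
\]
The deformation space of $\fg$ with its $\Z_q$-action is $\fM\cong\Spf W[[x_1,\dots,x_n]]$, the completion of a Hilbert modular variety at a superspecial point. Let $\fY\subset\fM$ be the closed formal subscheme over which $p^c\eta$ lifts. The group $\co_E^\times$ acts on $\fY$.

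The case $n=2$ is the subject of Howard's paper \cite{Ho}, written for use in the intersection theory of Shimura surfaces \cite{Ho2}. He lists the components of $\fY$ and shows that the horizontal ones are reduced. For $p$ odd he also computes the multiplicities of the two vertical components and the total proper intersection of $\fY$ with $\fM_0$. Special cycles on Hilbert modular surfaces at odd primes are also treated in \cite{KR1,Te}. The generalization of that theory by Li and Zhang \cite{LZ} concerns derived intersection numbers for orthogonal groups of higher rank, and does not include the spaces $\fM$ with $n>2$.

Here we let $n$ be arbitrary. The scheme $\fY$ is cut out by $n$ equations, so its expected dimension is one. For $n\ge4$ and $c>0$ its actual dimension is larger, and its multiplicities are lengths of local rings with more equations than variables. We begin with the horizontal components.

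Such a component has \emph{level} $s$ if the Tate module of the group it carries is free of rank one over $\co_s$. When $E_0/\Q_p$ is ramified, $E$ is an abelian field extension of $\Q_p$. A \emph{CM type} is then a subset $\Phi\subset\Gal(E/\Q_p)$ that maps bijectively to $\Gal(\Q_q/\Q_p)$. Its complement $\overline\Phi$ is again a CM type, and we put $\mathrm N_\Phi(x)=\prod_{\phi\in\Phi}\phi^{-1}(x)$.

\begin{BigTheorem}\label{A}
Let $p$ and $n$ be arbitrary. Each horizontal component of $\fY$ has multiplicity one, and has a level $s$ with $0\le s\le c$. Fix such an $s$.
\begin{enumerate}
\item If $E_0/\Q_p$ is unramified, the components of level $s$ form one $\co_E^\times$-orbit, with stabilizer $\co_{E_0}^\times\co_s^\times$.
\item If $E_0/\Q_p$ is ramified, they form $2^{n-1}$ orbits, one for each pair $\{\Phi,\overline\Phi\}$, with stabilizer $\mathrm N_\Phi(\co_E^\times)\,\co_s^\times$.
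\end{enumerate}
\end{BigTheorem}

\begin{proof}
Combine Lemma \ref{Lem:differentials} and Proposition \ref{Prop:horizontal}.
\end{proof}

A \emph{profile} is an $n$-periodic function $h:\Z\to\Z_{\ge0}$ that takes the value $0$, such that each $i\in\Z$ is one of the following: an \emph{up step}, with $h(i)=h(i-1)+1$; a \emph{down step}, with $h(i)=h(i-1)-1$; or a \emph{flat step}, with $h(i)=h(i-1)=0$. Call $h$ \emph{$c$-maximal} if $h\le c$ and either $h$ has at most one flat step per period, or $h$ takes the value $c$ between any two consecutive flat steps.

\begin{BigTheorem}\label{B}
Let $p$ and $n$ be arbitrary. For $c=0$ there are no vertical components. For $c>0$ the vertical components $\fC_h$ of $\fY$ are indexed by the $c$-maximal profiles $h$, and the dimension of $\fC_h$ is the number of up steps of $h$ in a period.
\end{BigTheorem}

\begin{proof}
Combine Lemma \ref{Lem:maximal order} and Proposition \ref{Prop:vertical}.
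\end{proof}

For $c>0$ the largest dimension is therefore $\lfloor n/2\rfloor$. All vertical components have this dimension exactly when $n<4c+2$ for even $n$, or $n<6c+3$ for odd $n$. For $c\ge\lfloor n/2\rfloor$ they are the $\binom{n}{\lfloor n/2\rfloor}$ branches of the supersingular locus. These are the Goren-Oort cycles constructed by Tian and Xiao \cite{TX}; see also \cite{LT}.

Our main result is the formula for the multiplicities. Let $n$ be even and let $h$ have no flat steps, so that there are $n/2$ up steps per period. Give a down step $j$ the height $|j|=h(j-1)$. If $|j|>1$, the \emph{parent} of $j$ is the first down step after $j$ of height $|j|-1$. This makes the down steps into a forest. A \emph{$k$-labeling} is an $n$-periodic function $t$ from the down steps to $\Z_{\ge0}$ such that
\[
|j|+2t(j)\le k\quad\text{for all $j$},\qquad t(j')\le t(j)\quad\text{if $j'$ is the parent of $j$}.
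\]
Define
\begin{equation}\label{lambda}
\lambda_k(h)=p^{\sum_{i=1}^n\lfloor (k-h(i))/2\rfloor}\sum_{k\text{-labelings }t}q^{-\min t}.
\end{equation}
The sum is empty for $k<\max h$.

\begin{BigTheorem}\label{C}
Let $n$ be even. If $p=2$ and $n>2$, assume that $E_0/\Q_p$ is ramified. Every vertical component $\fC_h$ of dimension $n/2$ has multiplicity
\[
\mult_\fY(\fC_h)=2^{n/2}\bigl(\lambda_c(h)+2\lambda_{c-1}(h)+2\lambda_{c-2}(h)+\dots+2\lambda_1(h)\bigr).
\]
\end{BigTheorem}

\begin{proof}
See Proposition \ref{Prop:multiplicity}.
\end{proof}

For $n=2$ one has $\lambda_k+\lambda_{k-1}=1+p+\dots+p^{k-1}$. The multiplicity is then $\sum_{j<c}2(c-j)p^j$, so the formula of \cite[Theorem C]{Ho} holds for $p=2$ as well. For $n=4$ every vertical component has dimension two, and the first multiplicities are
\[
\begin{array}{c|c|ccc}
h & \text{number of shifts} & c=1&c=2&c=3\\ \hline
(0,1,0,1)&2&4&4p^2+8&12p^4+8p^2+12\\
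(0,1,2,1)&4&\text{absent}&4p&4p^3+8p .
\end{array}
\]
We do not determine the multiplicity of $\fC_h$ when $h$ has a flat step. This leaves open the case of odd $n$, and the smaller components for even $n\ge4c+2$. The case excluded in Theorem \ref{C} also remains open.

Finally we remove the hypothesis $p>2$ from \cite[Theorem D]{Ho}. For $n=2$, a component $\fC$ is \emph{proper} if it is not contained in the divisor $\fM_0\subset\fM$, and then $I_\fM(\fC,\fM_0)$ is the length of $\fC\cap\fM_0$. When $p=2$ and $E_0$ is ramified, the answer differs from the one for odd $p$.

\begin{BigTheorem}\label{Dthm}
Let $n=2$ and let $p$ be arbitrary. Then
\[
\sum_{\fC\ \mathrm{proper}}\mult_\fY(\fC)\, I_\fM(\fC,\fM_0)=
\begin{cases}
c\cdot\dfrac{p^{c+1}+p^c-2}{p-1}& \text{if $E_0/\Q_p$ is unramified},\\[2ex]
(2c+\ord_p\disc E_0)\cdot\dfrac{p^{c+1}-1}{p-1}& \text{if $E_0/\Q_p$ is ramified}.
\end{cases}
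\]
\end{BigTheorem}

\begin{proof}
See Proposition \ref{Prop:total}.
\end{proof}

The proof of Theorem \ref{C} uses two ideas from \cite{Ho}. One is to lift the endomorphism by a Frobenius recursion, a method credited there to Kudla and Rapoport \cite{KR2}. The other is to divide the equations alternately by $p$; Lemma \ref{Lem:linking} is a form of this in several variables. To use these ideas in higher dimension we move to the generic point of the component, where the monomials in the equations are governed by tours in a tree. We show that modulo $p$ half of the equations form a regular sequence, and that the other half are redundant. The redundancy comes from a weighted form of Hochster and Huneke's proof of the Brian\c con-Skoda theorem \cite{HH}.

\subsection{Notation}
Write $\fY=\Spf R_\fY$, and similarly for the other deformation spaces. A \emph{component} of $\fY$ is given by a minimal prime $\mathfrak p$ of $R_\fY$. It is \emph{vertical} or \emph{horizontal} according as $p\in\mathfrak p$ or not, and its \emph{multiplicity} is the length of $R_{\fY,\mathfrak p}$. Put $W_0=W$ if $E_0/\Q_p$ is unramified and $W_0=\co_{E_0}\otimes W$ otherwise, and let $M_0=W_0[1/p]$. Dieudonn\'e theory is covariant, and $\sigma$ is the Frobenius of the Witt vectors. We abbreviate ``divided power'' to PD. For a monomial ideal $\fa$, the ideal generated by the $r$-th powers of its monomials is $\fa^{[r]}$.

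\section{Preliminaries}

In \S\ref{ss:obstructions} we collect what we need from crystalline deformation theory. In \S\ref{ss:tree} we describe the reduced special fiber of $\fY$ by walks in a tree.

\subsection{Obstructions}\label{ss:obstructions}

Let $S$ be a complete local Noetherian $W$-algebra with algebraically closed residue field of characteristic $p$. Let $G$ be a formal $p$-divisible group of height $2n$ over $S$ with $\Z_q$-action, whose Lie algebra is free of rank one over $\Z_q\otimes S$. Its de Rham module is a sum of rank two modules $\mathcal H_i$, for $i\in\Z/n\Z$, each with a Hodge line $\Fil_i$. Fix bases of $\Fil_i$ and $\mathcal H_i/\Fil_i$.

Let $S'\to S''$ be a PD thickening of Artinian quotients of $S$. A $\Z_q$-linear endomorphism $\gamma$ of $G_{S''}$ acts on each $\mathcal H_i\otimes S'$. The induced maps $\Fil_i\to\mathcal H_i/\Fil_i$ form an $n$-tuple in $\ker(S'\to S'')$, the \emph{obstruction} of $\gamma$. It is additive in $\gamma$, is compatible with PD morphisms, and vanishes if and only if $\gamma$ lifts to $S'$. Since $G$ is formal, the divided powers need not be nilpotent \cite[Theorems 44 and 48]{Zi}. We use the same terms for inverse limits of such thickenings.

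For a $\Z_q$-linear endomorphism $\gamma$ of the special fiber, let $J(\gamma)\subset S$ be the ideal of the locus where $\gamma$ lifts \cite[Proposition 2.9]{RZ}. Let $f(\gamma)\in S^n$ be a lift of its obstruction for $S/J(\gamma)^2\to S/J(\gamma)$, with trivial divided powers.

\begin{Lem}\label{Lem:obstruction}
The entries of $f(\gamma)$ generate $J(\gamma)$, and $f(p\gamma)\equiv pf(\gamma)\pmod{J(\gamma)^2}$. In particular $J(p\gamma)\subset pJ(\gamma)+J(\gamma)^2$.
\end{Lem}

\begin{proof}
The endomorphism $\gamma$ lifts modulo $(f(\gamma))+J(\gamma)^2$, so Nakayama's lemma gives the first claim. Since $J(p\gamma)\subset J(\gamma)$, the second follows from functoriality and additivity.
\end{proof}

The next two lemmas also hold for $n=1$, that is, for $\fY_0$. Over $R_\fY$ the endomorphism $p^c\eta$ acts by scalars on $\Fil_i$ and on $\mathcal H_i/\Fil_i$. Let $\delta_i$ be the difference of these scalars, so that $\delta_i^2=p^{2c}\disc(\eta)$.

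\begin{Lem}\label{Lem:differentials}
The module of continuous differentials of $R_\fY$ over $W$ is $\bigoplus_iR_\fY/(\delta_i)$. The ring $R_\fY[1/p]$ is a finite product of finite field extensions of $W[1/p]$.
\end{Lem}

\begin{proof}
Let $N$ be an $R_\fY$-module of finite length. Continuous derivations $R_\fY\to N$ correspond to lifts of the Hodge lines to $R_\fY\oplus N$ that are stable under $p^c\eta$. The lift of $\Fil_i$ given by $x\in N$ is stable exactly when $\delta_ix=0$. This is functorial in $N$, which proves the first claim. The residue fields of $R_\fY[1/p]$ at maximal ideals are finite over $W[1/p]$, and the first claim shows that the cotangent spaces there vanish. The second claim follows.
\end{proof}

\begin{Lem}\label{Lem:maximal order}
If $c=0$, the action of $\co_{E_0}$ on the lines $\mathcal H_i/\Fil_i$ defines an isomorphism $W_0\otimes_W\dots\otimes_WW_0\to R_\fY$, with $n$ factors.
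\end{Lem}

\begin{proof}
Over any base $S$, the module $\mathcal H_i$ is free of rank one over $\co_{E_0}\otimes S$, as this holds over $\F$. Hence stable lifts of $\Fil_i$ along a square-zero thickening correspond bijectively to lifts of the character on $\mathcal H_i/\Fil_i$. The map is therefore formally \'etale, and so is an isomorphism.
\end{proof}

\subsection{Walks in a tree}\label{ss:tree}

The Dieudonn\'e module $\D$ of $\fg_0$ has a basis $e_0,e_1$ with $Fe_0=e_1$ and $Fe_1=pe_0$. For an algebraically closed field $K\supset\F$ put $\D_K=\D\otimes_WW(K)[1/p]$. We work in the tree of homothety classes of lattices in $\D_K$.

Let $\mathcal N$ be the Rapoport-Zink space \cite{RZ} of groups as in \S\ref{ss:obstructions} with a $\Z_q$-linear quasi-isogeny of height zero to $\fg$. It is formally smooth over $W$, and $\fM$ is its completion at the point $z$ given by $\fg$. A $K$-point is an $n$-periodic sequence of lattices $D_i\subset\D_K$, of the same volume as $\D$, with $pD_i\subsetneq FD_{i-1}\subsetneq D_i$. We record it by its \emph{walk}
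\[
v_{i-1}=[F^{-i}D_i]\qquad(i\in\Z).
\]
Consecutive vertices are adjacent, and $v_{i+n}=F^{-n}v_i$. The Hodge line $VD_{i+1}/pD_i$ is the direction from $v_{i-1}$ to $v_i$. The walk $(o_i)$ of $z$ alternates between two adjacent vertices $o_0$ and $o_1$, which $F$ interchanges.

Let $\mathcal A$ be the subtree of $\eta$-stable vertices. It is an apartment through $o_0,o_1$ if $E_0/\Q_p$ is unramified, and is the edge $o_0o_1$ otherwise. It is $F$-stable, and its vertices are defined over $\F$. The ring of multipliers of a lattice at distance $s$ from $\mathcal A$ is $W(K)[p^s\eta]$. Thus the reduced closed subscheme $\mathcal X_c\subset\mathcal N_{\rm red}$ on which $p^c\eta$ is an endomorphism consists of the walks with $\dist(v_i,\mathcal A)\le c$ for all $i$.

\begin{Lem}\label{Lem:algebraize}
Let $R'$ be the deformation ring over $W(K)$ of a $K$-point of $\mathcal N$. The reduced supersingular locus of $\Spec R'/(p)$ is the spectrum of the completed local ring of $(\mathcal N_{\rm red})_K$ at that point. Moreover
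\[
(R_\fY/(p))_{\rm red}=\widehat\co_{\mathcal X_c,z}.
\]
\end{Lem}

\begin{proof}
Over a reduced henselian local $\F_p$-algebra, a homomorphism between the special fibers of two isoclinic $p$-divisible groups lifts after multiplication by a power of $p$ \cite[Corollary 3.4]{OZ}. So the quasi-isogeny to $\fg$ extends over the reduced supersingular locus, which therefore maps to $\mathcal N_{\rm red}$. This proves the first claim.

For the second it remains to see that each point of $\Spec R_\fY/(p)$ is supersingular. Decompose its isocrystal by the primitive idempotents of $E$. The rank and total slope of each summand are unchanged by specialization to the closed point. The rank equals the degree of the field factor of $E$ acting on the summand. Hence the summand is isoclinic, and its slope is $1/2$.
\end{proof}

\section{Vertical components}

We list the vertical components in \S\ref{ss:list}. In \S\ref{ss:generic} we write down the lifted quasi-endomorphism at the generic point of one of them. The resulting equations are studied modulo $p$ in \S\ref{ss:modp} and \S\ref{ss:count}, and in mixed characteristic in \S\ref{ss:mult}.

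\subsection{The list of components}\label{ss:list}

An \emph{arch} of a profile $h$ is a pair $(a,b)$ with $b\ge a+2$ and $h(a)=h(b)<h(j)$ for $a<j<b$. Let $X_h\subset\mathcal N_{\rm red}$ be the reduced closed subscheme defined by
\[
v_i=o_i\ \text{ whenever }h(i)=0,\qquad v_a=v_b\ \text{ for every arch }(a,b).
\]
It contains $z$. On $X_h$ one has
\begin{equation}\label{arch bound}
\dist(v_j,v_a)\le h(j)-h(a)\qquad\text{for every arch $(a,b)$ and }a\le j\le b .
\end{equation}
In particular $X_h\subset\mathcal X_c$ if $h\le c$.

\begin{Lem}\label{Lem:Xh}
The scheme $X_h$ is irreducible, its dimension is the number of up steps per period, and $\widehat\co_{X_h,z}$ is a domain. Its geometric generic walk satisfies $\dist(v_i,\mathcal A)=h(i)$. In this walk distinct up steps end at distinct vertices, and no $v_i$ with $h(i)=1$ is defined over $\F$.
\end{Lem}

\begin{proof}
The description of $\mathcal N$ by lattices holds over all perfect $\F$-algebras \cite[Proposition 3.11]{Zh}. Build one period of the walk, starting at a zero of $h$. An up step is a free choice of a neighbor, and every other step is determined by the earlier ones. So the perfection of $X_h$ is a tower of perfected $\mathbb P^1$-bundles, one for each up step. It is integral and normal. Hence $X_h$ is unibranch, and its completed local rings are domains by excellence.

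At the generic point each choice is generic relative to the earlier ones. In particular, the directions leaving $\mathcal A$ within a period are algebraically independent over $\F$, so their translates by powers of $F^n$ are all distinct. The remaining claims follow.
\end{proof}

\begin{Prop}\label{Prop:vertical}
Let $c>0$. The irreducible components of $\mathcal X_c$ through $z$ are the $X_h$ with $h$ $c$-maximal. Their completions $\fC_h$ at $z$ are distinct, and are the vertical components of $\fY$.
\end{Prop}

\begin{proof}
Let $Z\subset\mathcal X_c$ be closed and irreducible with $z\in Z$, and let $(v_i)$ be its geometric generic walk. Put $h(i)=\dist(v_i,\mathcal A)$. If $v_i$ is defined over $\F$, it is constant on $Z$, and so equals $o_i$. This applies whenever $h(i)=0$.

The walk joins $v_0$ to $F^{-n}v_0$. For odd $n$ it must therefore cross the edge $o_0o_1$. For even $n$ it must meet a vertex fixed by $F^n$, and such a vertex is defined over $\F$. In both cases $h$ has a zero. Since $\mathcal A$ is a subtree, $h$ is a profile, and $v_a=v_b$ for each arch. Thus $Z\subset X_h\subset\mathcal X_c$. It remains to find the maximal ones among the $X_h$ with $h\le c$.

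Suppose that $h$ is not $c$-maximal. Choose consecutive flat steps between which $h<c$, and increase $h$ by one between them, periodically. This gives a profile $h'\le c$ with $X_h\subsetneq X_{h'}$.

Suppose that $h$ is $c$-maximal and that $X_h\subset X_{h'}$ with $h'\le c$. If $h$ has at most one flat step per period, then $\dim X_h=\lfloor n/2\rfloor$, so $X_h=X_{h'}$. Otherwise, consider the generic walk of $X_h$ on an arch $(a,b)$ of $h'$ with $h'(a)=0$. It begins and ends at $o_a$. If it made a flat step there, it would make a second one to return. Between the two it would reach distance $c+1$ from $o_a$, contrary to \eqref{arch bound} for $h'$. So each flat step of $h$ is a flat step of $h'$. Hence $\dim X_{h'}\le\dim X_h$, and again $X_h=X_{h'}$.

By Lemmas \ref{Lem:algebraize} and \ref{Lem:Xh}, the $\fC_h$ are distinct and are the components of $\Spec R_\fY/(p)$. They have positive dimension, whereas horizontal components are finite over $W$ by Lemma \ref{Lem:differentials}. They are therefore components of $\fY$.
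\end{proof}

\subsection{Coordinates at a generic point}\label{ss:generic}

For the rest of this section we assume the hypotheses of Theorem \ref{C} and write $n=2m$. Fix a profile $h$ without flat steps and put $H=\max h$. Let $(v_i)$ be the walk of a geometric generic point $\xi\in X_h(K)$. Let $o$ be the common value of the $v_i$ with $h(i)=0$. By Lemma \ref{Lem:Xh} the walk traces out a tree rooted at $o$, and crosses each edge of it once upward and once downward. We call the directions along these edges \emph{used}.

Let $[\ ,\ ]$ be the determinant pairing on $\D_K$. We allow lattices and vectors to be rescaled by powers of $\sqrt p$, so that each vertex $v$ has a representative on which $[\ ,\ ]$ is perfect. A vector is \emph{integral} at $v$ if it lies in this representative after extending scalars to $W(K)[\sqrt p]$. It is \emph{normalized} at $v$ if it is a primitive vector of the representative. A normalized vector points toward a neighbor of $v$. The following facts are immediate from elementary divisors.
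\begin{itemize}
\item Two vectors normalized at $v$ that point in different directions pair to a unit.
\item Let $v'\ne v$ and $d=\dist(v,v')$. If $x$ is integral at $v$, then $p^{d/2}x$ is integral at $v'$. If $x$ is normalized at $v$ and does not point toward $v'$, then $p^{d/2}x$ is normalized at $v'$ and points toward $v$.
\end{itemize}

Choose vectors $w_i$ normalized at $v_i$ and $\nu_i$ normalized at $v_{i-1}$, compatibly with translation by $p^mF^{-n}$, as follows. Each $w_i$, and each $\nu_i$ with $i$ a down step, points in an unused direction. For an up step $i$, the vector $\nu_i$ is integral at $o$ and does not point toward $v_i$; the second fact above shows that such a vector exists. Put
\[
N_i(x)=[\nu_i,x]\,\nu_i .
\]
We identify $D_i$ with the lattice $F^{-i}D_i$ of class $v_{i-1}$. This twists coefficients by $\sigma^{-i}$, which affects no valuation and is suppressed below. Then $\sqrt p\,w_i$ spans a lift of the Hodge line, and $N_i$ is a square-zero endomorphism of $D_i$ that does not preserve the Hodge line.

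Let $R'=W(K)[[u_i:i\in\Z/n\Z]]$, with the Frobenius lift $u_i\mapsto u_i^p$. Give $\bigoplus D_i\otimes R'$ these constant Hodge lines and the semilinear operator
\[
\mathbf F=(1-u_iN_i)F:D_{i-1}\otimes R'\to D_i\otimes R' .
\]
Base change along the Frobenius-equivariant map $R'\to W(R')$, $u_i\mapsto[u_i]$, gives a display. Its Kodaira-Spencer map is bijective, so it is the universal deformation of $\xi$ \cite[\S2.2]{Zi}. Put
\[
S=R'/(u_i: i\text{ an up step}),\qquad B=S/(p).
\]
These are power series rings in $m$ variables over $W(K)$ and $K$. We write $\fm$ for the maximal ideal of either. For $k\ge H$ put $J_k=J(p^k\eta)\subset S$ and $f^{(k)}=f(p^k\eta)$.

\begin{Lem}\label{Lem:slice}
For $c\ge H$ we have $\mult_\fY(\fC_h)=\length S/J_c$.
\end{Lem}

\begin{proof}
Let $\Spf\mathcal R$ be an affine neighborhood of $z$ in $\mathcal N$. Let $\fq\subset\mathcal R$ be the prime of $X_h$, and let $\mathcal J$ be the ideal of the locus where $p^c\eta$ is an endomorphism. Since $\fq$ stays prime in $R_\fM$, the multiplicity is the length of $(\mathcal R/\mathcal J)_\fq$.

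The quotient $R'/\fq R'$ is regular of dimension $m$. By Proposition \ref{Prop:vertical} for large $c$, the only component of $\mathcal N_{\rm red}$ through $\xi$ is $X_h$. So this quotient is the supersingular locus, by Lemma \ref{Lem:algebraize}. Now set $p$ and all $u_j$ with $j$ a down step equal to zero. The remaining $N_j$ preserve the lattice $o$. Hence $p^{-m}\mathbf F^n$ is bijective at every geometric point, on any summand with $v_{i-1}=o$, and the group is supersingular. Comparing dimensions gives $\fq R'=(p,u_j: j\text{ down})$.

Thus $\mathcal R_\fq\to S$ is a map of regular local rings of dimension $m+1$ with $\fq S=\fm$. It is flat and preserves lengths, and $\mathcal JS=J_c$.
\end{proof}

Over $W(K)[1/p][[u]]$ form the product over down steps, in increasing order,
\[
g_i=\prod_{j\le i}\bigl(1+u_j^{p^{i-j}}N_j\bigr)=\sum_Tu_i^TN_T,\qquad u_i^T=\prod_{j\in T}u_j^{p^{i-j}}.
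\]
Here $T=\{j_1<\dots<j_r\}$ runs over the finite sets of down steps $\le i$, and $N_T=N_{j_1}\cdots N_{j_r}$. The matrix $g_i(1-u_iN_i)$ is obtained from $g_{i-1}$ by substituting $u\mapsto u^p$. Therefore
\begin{equation}\label{Gamma}
\Gamma=(g_i^{-1}\,p^k\eta\,g_i)_i
\end{equation}
commutes with $\mathbf F$. It reduces to $p^k\eta$ at $u=0$.

Let $\ell_i(T)$ be the length of the tour $o,v_{j_1-1},\dots,v_{j_r-1},v_i$ in the tree. The tour crosses the edges between $o$ and $v_i$ once, and each other edge that it meets twice. Hence
\begin{equation}\label{tour}
\ell_i(T)=h(i)+2\,\#\langle T\rangle_i ,
\end{equation}
where $\langle T\rangle_i$ consists of the members of $T$ and those of their ancestors that are $\le i$.

Apply the two facts above along the tour, starting from its end. If $x$ is integral at $v_i$, then $p^{\ell_i(T)/2}N_Tx$ is integral at $o$. For $x=w_i$ and $\ell_i(T)>0$, this vector is normalized at $o$ and points in a used direction.

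The quadratic form $Q(x)=[x,\eta x]$ is integral at $o$. Its reduction is nonzero and defined over $\F$, so it does not vanish in any used direction. If $p=2$ and $E_0/\Q_2$ is ramified, the discriminant of $Q$ is even, so its polar form is divisible by $2$. Expand
\[
A_i=Q(g_iw_i)=\sum_{\{T,T'\}}C_i(T,T')\,u_i^Tu_i^{T'}
\]
over unordered pairs. We have shown that
\begin{equation}\label{orders}
\ord_pC_i(T,T')\ge-\tfrac12\bigl(\ell_i(T)+\ell_i(T')\bigr),\quad\text{with equality if $T=T'$ and $\ell_i(T)>0$.}
\end{equation}
The inequality is strict if $p=2$, $E_0$ is ramified and $T\ne T'$.

\subsection{The equations modulo $p$}\label{ss:modp}

Fix $k\ge H$. Call $i$ \emph{active} if $h(i)\not\equiv k\pmod2$. Active and inactive indices alternate. Define monomial ideals, in $S$ or in $B$ as the context requires, by
\[
\fa_i=(u_i^T:\ell_i(T)>k),\qquad \fa=\sum_{i\text{ active}}\fa_i,\qquad \fc=\sum_{i\text{ active}}\fa_i^2,\qquad \fd=\sum_{i\text{ active}}\fa_i^\pi,
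\]
where $\pi=3$ for odd $p$ and $\pi=4$ for $p=2$. The ideal $\fa_i$ is proper and depends only on $i$ modulo $n$. It contains a power of each variable, as one sees by taking $T=\{j,j-n,\dots,j-rn\}$ with $r$ large. Since $\ell_{i-1}(T\smallsetminus\{i\})\ge\ell_i(T)-1$, we have
\begin{equation}\label{shift}
\ell_i(T)>k+r\quad\Longrightarrow\quad u_i^T\in\fa_{i-r}^{[p^r]}.
\end{equation}

Let $\ell=\ell_i(T)\ge\ell'=\ell_i(T')$, and suppose that $\ell+\ell'\ge2k+2$. By \eqref{shift} and parity, the monomial $u_i^Tu_i^{T'}$ lies in $\fc$. It lies in $\fd$ except possibly in the two cases
\begin{equation}\label{cases}
(\ell,\ell')=(k+1,k+1),\qquad\text{or}\qquad p=2\ \text{ and }\ (\ell,\ell')=(k+2,k).
\end{equation}
In the first case $i$ is active and the monomial lies in $\fa_i^2$. In the second $i$ is inactive.

Let $a_i\in S$ be $p^{k+1}$ times the sum of those terms of $A_i$ with $\ord_pC_i(T,T')=-k-1$. Then $a_i\in\fc$, and $a_i\in\fa_i^2+\fd$ for active $i$. Modulo $\fd$, the series $p^{k+1}A_i$ is integral and congruent to $a_i$ modulo $p$. Put
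\[
I=I_k=(a_i: i\text{ active})\subset B.
\]

By a \emph{valuation} we mean a discrete valuation $\omega$ of the fraction field of $B$ centered at $\fm$. These detect integral dependence on ideals of $B$ \cite[\S6.8]{HS}. Given $\omega$, put $\mu_i=\omega(\fa_i)>0$.

\begin{Lem}\label{Lem:unique}
Suppose that $i$ is active and $p^2\mu_{i-2}>2\mu_i$. Then exactly one $T$ with $\ell_i(T)>k$ has $\omega(u_i^T)=\mu_i$. Moreover $\omega(a_i)=2\mu_i$.
\end{Lem}

\begin{proof}
If $\ell_i(T)>k+1$, then $\ell_i(T)\ge k+3$, so $\omega(u_i^T)\ge p^2\mu_{i-2}>2\mu_i$ by \eqref{shift}. Every minimizing set therefore has $\ell_i(T)=k+1$.

No member of a minimizing set $T$ is an ancestor of another, since it could be removed without changing \eqref{tour}. So $T$ is determined by $\langle T\rangle_i$. Two distinct minimizing sets would then have $\ell_i(T\cup T')>k+1$ and $\omega(u_i^{T\cup T'})\le2\mu_i$, which is impossible.

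By \eqref{orders}, the square of the unique minimizing monomial occurs in $a_i$ with a unit coefficient. Every other term has valuation greater than $2\mu_i$.
\end{proof}

The next lemma adapts the argument of \cite{HH}.

\begin{Lem}\label{Lem:BS}
Let $y,b_1,\dots,b_m\in B$, and let $\epsilon_r$ be positive rational numbers with $\sum\epsilon_r<1$. Suppose that for each valuation $\omega$ there is an $r$ with $\omega(b_r)\le\epsilon_r\,\omega(y)$. Then $y\in(b_1,\dots,b_m)$.
\end{Lem}

\begin{proof}
Choose an integer $d>0$ such that all $d_r=d/\epsilon_r$ are integers. Then $y^d$ is integral over $\mathfrak b=(b_1^{d_1},\dots,b_m^{d_m})$. So there is an $x\ne0$ with $xy^{dt}\in\mathfrak b^t$ for all $t$. Take $t=\lfloor p^e/d\rfloor$ with $e$ large. If $\sum t_r=t$, then some $d_rt_r\ge p^e$, because $\sum\epsilon_r<1$. Hence $xy^{p^e}\in(b_1^{p^e},\dots,b_m^{p^e})$.

The Frobenius of $B$ is flat, so $x$ lies in the $p^e$-th Frobenius power of the ideal $((b_1,\dots,b_m):y)$ for all large $e$. As $x\neq0$, that ideal is $B$.
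\end{proof}

Write $e(\fa)$ for the Hilbert-Samuel multiplicity of $\fa$ in $B$.

\begin{Prop}\label{Prop:redundant}
The ideal $I$ is $\fm$-primary, and $\length B/I=2^me(\fa)$. In $B$ we have $\fd\subset\fm I$. For inactive $i$ we have $a_i\in I$, and $a_i\in\fm I$ if $k>H$.
\end{Prop}

\begin{proof}
Let $i$ be active and $y\in\fa_i^\pi$. Given $\omega$, let $r\ge0$ be least such that Lemma \ref{Lem:unique} applies at $i-2r$. Since $\mu$ is periodic and $2/p^2<1$, such an $r$ exists, and $r<m$. Then
\[
\omega(a_{i-2r})=2\mu_{i-2r}\le2(2/p^2)^r\mu_i\le\epsilon_r\,\omega(y),\qquad\text{where }\epsilon_r=\frac2\pi\Bigl(\frac2{p^2}\Bigr)^r .
\]
The sum $\sum_{r<m}\epsilon_r$ is less than $6/7$ for odd $p$, and equals $1-2^{-m}$ for $p=2$. Lemma \ref{Lem:BS} gives $y\in I$. In particular $I$ is $\fm$-primary.

We have $I\subset\fa^2$, and Lemma \ref{Lem:unique} applies at an active index where $\mu_i$ is least. So $\omega(I)=2\omega(\fa)$ for all $\omega$. Thus $I$ is a parameter ideal with the same integral closure as $\fa^2$, and its colength is $2^me(\fa)$.

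If $y\notin\fm I$, then $I$ is generated by $y$ and $m-1$ other elements. Since $\omega(y)>\omega(I)$ for all $\omega$, these $m-1$ elements generate an ideal with the same integral closure as $I$. This contradicts $\dim B=m$. Hence $\fd\subset\fm I$.

Let $i$ be inactive. Only the second case of \eqref{cases} can contribute to $a_i$ outside $\fd$. It does not contribute when $E_0$ is ramified, since \eqref{orders} is then strict. By our hypotheses we are left with $p=n=2$. Here $B$ is a discrete valuation ring and $I=\fa^2$, so $u_i^T\in I$ by \eqref{shift}. If $k>H$, then $\ell_i(T')=k$ forces $T'\neq\emptyset$, and $u_i^Tu_i^{T'}\in\fm I$.
\end{proof}

We now compare the $a_i$ with the true equations. The ring $\overline S=S/\fd$ is finite and free over $W(K)$. For active $i$ the image of $\fa_i^2$ in $\overline S$ has square zero. Hence $(p)+\fc$ is a PD ideal of $\overline S$, and the higher divided powers of the active $a_i$ vanish.

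\begin{Prop}\label{Prop:equations}
The endomorphism $p^k\eta$ lifts to $B/\fc$, and its obstruction for $\overline S\to B/\fc$ is $(p^{k+1}A_i)_i$. In $B$ we have
\[
f^{(k)}_i\equiv a_i\pmod{\fm I},\qquad J_kB=I .
\]
\end{Prop}

\begin{proof}
The entries of $g_i^{-1}p^k\eta g_i$ in a basis of the lattice $v_i$ have the form $p^k[g_ix,\eta g_iy]$, with $x$ and $y$ integral at $v_i$. They are integral except at monomials $u_i^Tu_i^{T'}$ with $\ell_i(T)+\ell_i(T')\ge2k+2$, and these lie in $\fc$. Apply this with $i-1$ in place of $i$, substitute $u\mapsto u^p$, and conjugate by $1+u_iN_i$. Since $\fc^{[p]}\subset\fd$, the element $\Gamma$ of \eqref{Gamma} is an endomorphism of $\bigoplus D_i\otimes\overline S$. Its component $\Fil_i\to\mathcal H_i/\Fil_i$ is
\[
[\sqrt p\,w_i,\Gamma\sqrt p\,w_i]=p^{k+1}A_i\in(p)+\fc .
\]

Consider the display over $\overline S$. The endomorphism $\Gamma$ preserves the inverse image $\widehat Q$ of the Hodge filtration over $B/\fc$. Zink's extension of $V^{-1}$ to $\widehat Q$ \cite[Lemma 38]{Zi} satisfies $pV^{-1}=F$, and $W(\overline S)$ has no $p$-torsion. So $\Gamma$ commutes with this extension. It therefore reduces to an endomorphism of the display over $B/\fc$ that lifts $p^k\eta$. By the uniqueness in \cite[Theorem 44]{Zi}, $\Gamma$ is the action of that endomorphism on the crystal. This proves the first sentence.

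The inverse images of $I$ and $\fm I$ in $\overline S$ are sub-PD ideals, and the induced divided powers on $I/\fm I$ are trivial. The obstruction vanishes in $B/I$ by Proposition \ref{Prop:redundant}, so $J_kB\subset I$. Hence $S/J_k^2\to B/\fm I$ is a PD morphism, which gives the congruence. Nakayama's lemma gives $J_kB=I$.
\end{proof}

\subsection{Counting labelings}\label{ss:count}

\begin{Prop}\label{Prop:count}
For $k\ge H$ we have $e(\fa)=\lambda_k(h)$.
\end{Prop}

\begin{proof}
For the induction we allow $h$ to have any positive even period, and we attach to the positions $i$ periodic \emph{gaps} $s_i\in\Z_{\ge1}$, with sum $n$ over a period. In $u_i^T$ replace $p^{i-j}$ by $p^{s_j+\dots+s_{i-1}}$. In \eqref{lambda} replace the exponent of $p$ by the sum over a period
\[
\kappa_k(h)=\sum_is_i\lfloor(k-h(i))/2\rfloor .
\]
Define $\ell_i$ by \eqref{tour}. Then \eqref{shift} and the uniqueness in Lemma \ref{Lem:unique} remain true. For $k\ge H-1$ put
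\[
y_{i,k}=\sum_{\ell_i(T)>k}u_i^T\in B,\qquad e_k(h)=\length B/(y_{i,k}: i\text{ active}).
\]
If $k=H-1$, then $y_{i,k}$ is a unit at an index with $h(i)=H$, so $e_k(h)=0=\lambda_k(h)$. Now let $k\ge H$. For any valuation, $\omega(y_{i,k})=\mu_i$ at an active index where $\mu_i$ is least. So the active $y_{i,k}$ generate a reduction of $\fa$, and $e_k(h)=e(\fa)$. We prove $e_k(h)=\lambda_k(h)$ by induction on $k$.

A down step $i$ is a leaf of the forest exactly when $i-1$ is an up step. For active $i$ we claim that
\begin{equation}\label{factor}
y_{i,k}\equiv x_i\,y_{i-1,k-1}^{p^{s_{i-1}}}\pmod{\fa_{i-2}^{[p^2]}},\qquad
x_i=\begin{cases}1& \text{if $i$ is an up step},\\ u_i&\text{if $i$ is a leaf},\\ 1+u_i&\text{otherwise}.\end{cases}
\end{equation}
Indeed $\ell_i(T)=\ell_{i-1}(T\smallsetminus\{i\})+1$, unless $i$ is a down step and $T$ contains neither $i$ nor a descendant of $i$. For these exceptional $T$ we have $\ell_i(T)=\ell_{i-2}(T)$ if $i$ is a leaf, and $\ell_i(T)+2=\ell_{i-1}(T)+1=\ell_{i-2}(T)$ if it is not. In both cases the terms by which the two sides differ have $\ell_{i-2}(T)>k$. This proves \eqref{factor}.

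At an active index where $\mu_i$ is least, the error in \eqref{factor} has valuation greater than $\mu_i$. So the right hand sides also generate a reduction of $\fa$. The colength of a parameter ideal is additive when a generator is factored. Therefore
\begin{equation}\label{recursion}
e_k(h)=\sum_{L}\ \Bigl(\prod_{i\text{ active},\ i\notin L}p^{s_{i-1}}\Bigr)\,e_{k-1}(h_L),
\end{equation}
where the product is over one period, and $L$ runs over the periodic sets of active leaves. Here $h_L$ arises by deleting the steps $i-1$ and $i$ for each $i\in L$. The positions $i-2,i-1,i$ are merged, and their gaps are added. Setting $u_j=0$ for $j\in L$ turns the $y_{i-1,k-1}$ with $i\notin L$ into the corresponding series for $h_L$. If $L$ contains all down steps, its term in \eqref{recursion} is $1$.

We check that $\lambda_k$ satisfies the same recursion. For a $k$-labeling $t$, the steps with $|j|+2t(j)=k$ form a set $L$ of active leaves. If $L$ contains all down steps, then $H=1$, $t=(k-1)/2$ and $\kappa_k(h)=n(k-1)/2$, so $t$ contributes $1$. For any other $L$, restriction is a bijection from the $k$-labelings with this $L$ to the $(k-1)$-labelings of $h_L$, and it preserves $\min t$.

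It remains to compare exponents. When $k$ drops by one, $\lfloor(k-h(i))/2\rfloor$ is unchanged at active positions and drops by one at inactive positions. At a deleted peak its original value equals its value at the two neighbors. Hence
\[
\kappa_k(h)=\kappa_{k-1}(h_L)+\sum_{i\text{ active},\ i\notin L}s_{i-1},
\]
as required.
\end{proof}

\subsection{Vertical multiplicities}\label{ss:mult}

Call an $m$-tuple $\alpha$ in $S$ \emph{regular} if its image in $B$ is a system of parameters. Then $S/(\alpha)$ and $S/(\alpha)^2$ have no $p$-torsion.

\begin{Lem}\label{Lem:linking}
Let $J=(\alpha,\beta)$ and $J^+=(\alpha^+,\beta^+)$ be ideals of $S$, each generated by two $m$-tuples. Suppose that $\alpha$ and $\alpha^+$ are regular, that $(\beta)B\subset(\alpha)B$ and $(\beta^+)B\subset\fm(\alpha^+)B$, and that
\begin{equation}\label{link}
\alpha^+\equiv p\beta,\qquad\beta^+\equiv p\alpha\pmod{(\alpha)^2+p\,\fm J}.
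\end{equation}
Then there is a regular tuple $\alpha'\equiv\alpha\pmod{\fm J}$ with
\[
(J^+:p)=(\alpha')+p^2(J:p).
\]
Consequently
\[
\length S/(J^+:p)=2\length B/JB+\length S/(J:p).
\]
\end{Lem}

\begin{proof}
Choose a matrix $U$ with entries in $\fm$ such that $\beta^+-U\alpha^+=p\alpha'$ for some tuple $\alpha'$. Since $S/(\alpha)^2$ has no $p$-torsion, the ideal in \eqref{link} meets $pS$ in $p\,\fm J$. Hence $\alpha'\equiv\alpha-U\beta\equiv\alpha\pmod{\fm J}$. In particular $\alpha'$ generates $JB$, so it is regular. We have $J^+=(\alpha^+)+p(\alpha')$, and therefore $(J^+:p)=(\alpha^+,\alpha')$.

Now work modulo $\alpha'$. There $J=(\beta)$ by Nakayama's lemma, and $J=p(J:p)$. Also $(\alpha)\subset\fm J\cap(p)$, so $(\alpha)^2\subset p\,\fm J$. By \eqref{link} and Nakayama's lemma, $(\alpha^+)=pJ=p^2(J:p)$. This proves the first formula. The second follows because $p$ is not a zero divisor in $S/(\alpha')$, and $(\alpha')\subset(J:p)$.
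\end{proof}

Split $f^{(k)}$ into its active part $\alpha_k$ and its inactive part $\beta_k$. By Propositions \ref{Prop:redundant} and \ref{Prop:equations}, $\alpha_k$ is regular and generates $I_k=J_kB$, and $(\beta_k)B\subset\fm I_k$ for $k>H$. The active and inactive indices change places when $k$ increases by one. The congruence of Lemma \ref{Lem:obstruction} is too weak to give \eqref{link} at the first level, so we treat that level separately.

\begin{Lem}\label{Lem:base}
We have $p\in J_H$ and $\length S/(J_{H+1}:p)=2\length B/I_H$.
\end{Lem}

\begin{proof}
Use the notation of \S\ref{ss:modp} with $k=H$. Put $\alpha=(a_i)_{i\text{ active}}$ and $J=(p,\alpha)$, so that $J=J_H+(p)$. The ideal $\fd$ and all the $a_i$ lie in $\fm^2$. Proposition \ref{Prop:redundant} therefore gives $\fd\subset\fm J$, and $a_i\in(\alpha)+p\,\fm$ for all $i$.

The ideal $J$ has divided powers in the torsion-free ring $S/(\alpha)^2$. Let $\theta\in S^n$ lift the obstruction of $p^H\eta$ for $S/(\alpha)^2\to S/J$. The ring $S/\fm J$ is a PD quotient of both $S/(\alpha)^2$ and $\overline S$, and the two PD structures on $J/\fm J$ agree. By Proposition \ref{Prop:equations}, and by \eqref{orders} with $T=T'=\emptyset$,
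\[
\theta_i\equiv p^{H+1}A_i\equiv a_i+\varepsilon_ip\pmod{\fm J},
\]
where $\varepsilon_i$ is a unit if $h(i)=H$ and is zero otherwise. Indices with $h(i)=H$ are inactive. So the active part of $\theta$ is congruent to $\alpha$ modulo $\fm J$, and its inactive part $\beta$ satisfies $J=(\alpha,\beta)$.

The obstruction of $p^{H+1}\eta$ is $p\theta$, so $J_{H+1}\subset(\alpha)^2+pJ$. In $S/((\alpha)^2+p\,\fm J)$ the divided powers on $pJ$ are trivial. Hence the map from $S/J_{H+1}^2$ to this ring is a PD morphism, and
\begin{equation}\label{first step}
f^{(H+1)}\equiv p\theta\pmod{(\alpha)^2+p\,\fm J}.
\end{equation}
Lemma \ref{Lem:linking} now applies to $J$ and $J^+=J_{H+1}$. As $(J:p)=S$, it gives $(J_{H+1}:p)=(\alpha',p^2)$ and the asserted length. The entries of $\alpha'$ lie in $\fm^2$.

Suppose that $p\notin J_H$. Choose a tuple $\alpha''=\alpha'+pd$ with entries in $J_H$. It is regular, and $J_H=(\alpha'')+p(J_H:p)\subset(\alpha'')+p\,\fm$. By Lemma \ref{Lem:obstruction},
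\[
J_{H+1}\subset p(\alpha'')+(\alpha'')^2+p^2\fm .
\]
The left side contains the entries of $p\alpha'$, so $p^2d\equiv0$ modulo $(\alpha'')+p^2\fm$. Since $S/(\alpha'')$ has no $p$-torsion, $d\equiv0\pmod\fm$. Then $(\alpha'')\subset\fm^2$, and so $J_{H+1}\subset\fm^3$. But \eqref{first step} gives $f_i^{(H+1)}\equiv\varepsilon_ip^2\pmod{\fm^3}$, a contradiction when $h(i)=H$.
\end{proof}

\begin{Prop}\label{Prop:multiplicity}
For $c\ge H$ we have
\[
\mult_\fY(\fC_h)=2^m\Bigl(\lambda_c(h)+2\sum_{H\le k<c}\lambda_k(h)\Bigr).
\]
\end{Prop}

\begin{proof}
We claim that for all $k\ge H$,
\[
\length S/(J_k:p)=2\sum_{H\le j<k}\length B/I_j .
\]
For $k=H$ and $k=H+1$ this is Lemma \ref{Lem:base}. Suppose it holds for some $k>H$. Then $(J_k:p)\subset\fm$. From $J_k=(\alpha_k)+p(J_k:p)$ we get
\[
J_k^2\subset(\alpha_k)^2+p\,\fm J_k .
\]
So Lemma \ref{Lem:obstruction} gives \eqref{link} for $J_k$ and $J_{k+1}$, and Lemma \ref{Lem:linking} proves the claim for $k+1$.

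Finally $\length S/J_c=\length B/I_c+\length S/(J_c:p)$. We have $\length B/I_k=2^m\lambda_k(h)$ by Propositions \ref{Prop:redundant} and \ref{Prop:count}, and Lemma \ref{Lem:slice} completes the proof.
\end{proof}

\section{Horizontal components}

We return to arbitrary $p$ and $n$. In \cite{Ho} the horizontal components are found with the help of complex multiplication on abelian surfaces. Our argument is local. We show that the isogeny from a group with $\co_E$-action to a group of level $s$ reduces to a power of Verschiebung. This resembles the behavior of anticanonical subgroups in \cite{GK}.

\subsection{Reduction of cyclic isogenies}

Let $C$ be a completed algebraic closure of $W[1/p]$, and put $A=W(\co_C^\flat)$. We use the classification of $p$-divisible groups over $\co_C$ \cite[Theorem 14.4.1 and Corollary 14.4.4]{SW} in the following normalization. There is a primitive element $\varpi\in A$ of degree one with image $p$ in $W$. To a $p$-divisible group is functorially attached a finite free $A$-module $P$ with a semilinear map $\varphi$, whose linearization has cokernel killed by $\varpi$. The Tate module is
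\[
\mathrm T=\{x\in P:\varphi x=\varpi x\},\qquad\text{and}\qquad \mathrm T\otimes W(C^\flat)=P\otimes_AW(C^\flat).
\]
The base change of $(P,\varphi)$ to $W$ is the Dieudonn\'e module $(D,F)$ of the special fiber.

\begin{Lem}\label{Lem:reduction}
Let $G^*$ be a $p$-divisible group of height $2n$ over $\co_C$ with $\co_E$-action. Assume that its special fiber is supersingular, that its Lie algebra is free of rank one over $\Z_q\otimes\co_C$, and that its Tate module is $\co_Et$. Let $G^{(s)}$ be the isogenous group with Tate module $p^{-s}\co_st=\co_Et+\Z_qp^{-s}t$. Then the Dieudonn\'e modules of the special fibers satisfy $D^{(s)}=F^{-s}D^*$.
\end{Lem}

\begin{proof}
The module of $G^{(s)}$ splits under $\Z_q$ into summands $P_i$ of rank two. The determinant of $\varphi:P_{i-1}\to P_i$ is a unit times $\varpi$. Normalize the valuation of $C^\flat$ so that $\varpi$ modulo $p$ has valuation $1$. Let $r_i^{(s)}$ be the least valuation of a coordinate of the image of $p^{-s}t$ in $P_i/pP_i$. It is positive, because $Fx=px$ has no nonzero solution in a supersingular Dieudonn\'e module. We show by induction that $r_i^{(s)}\le1/p$.

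For $s=0$, let $d_i$ be the valuation of $t\wedge\eta t$ in $\bigwedge^2(P_i/pP_i)$. Applying $\varphi$ gives $pd_{i-1}+1=d_i+2$, so $d_i=1/(p-1)$ by periodicity. Since $\eta$ acts on $P_i$, we get $r_i^{(0)}\le d_i/2\le1/p$.

Assume the bound for $s$. Choose a basis $x_i,y_i$ of $P_i$ in which the $i$-th component of $p^{-s}t$ is $a_ix_i+pb_iy_i$. Then $a_i$ modulo $p$ has valuation $r_i^{(s)}$. The corresponding summand for $G^{(s+1)}$ has basis $p^{-1}x_i,y_i$. This can be checked over $A[1/p]$ and over $W(C^\flat)$, since these rings intersect in $A$. In the new basis $p^{-s-1}t$ has coordinates $a_i,b_i$. So $r_i^{(s+1)}\le r_i^{(s)}\le1/p$.

Modulo $p$ we have $\varphi x_{i-1}=(\varpi a_i/a_{i-1}^p)\,x_i$, and the scalar has valuation $1+r_i^{(s)}-pr_{i-1}^{(s)}>0$. The images of the $x_i$ therefore span the kernel of $F$ on $D^{(s)}/pD^{(s)}$, which is $VD^{(s)}/pD^{(s)}$. Hence $D^{(s+1)}=p^{-1}VD^{(s)}=F^{-1}D^{(s)}$.
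\end{proof}

\subsection{Orbits of components}

\begin{Prop}\label{Prop:horizontal}
The horizontal components of $\fY$ have the levels, orbits and stabilizers listed in Theorem \ref{A}.
\end{Prop}

\begin{proof}
Let $\overline W$ be the integral closure of $W$ in $C$. By Lemma \ref{Lem:differentials} the horizontal components are the Galois orbits in $\fY(\overline W)$. Let $G$ be a point of this set. Its Tate module has rank two over $\Z_q$, and $p^c\eta$ acts on it as a nonscalar. It is therefore a lattice in a free $E$-module of rank one. Such a lattice is free over its ring of multipliers, which is $\co_s$ for some $s\le c$. Write it as $p^{-s}\co_st$.

The largest $\co_E$-stable sublattice $\co_Et$ is the Tate module of an isogenous group $G^*$ with $\co_E$-action. Let $\fg_0^*$ be the group with Dieudonn\'e module $F^s\D$. By Lemma \ref{Lem:reduction}, the identification of the special fiber of $G$ with $\fg$ makes $G^*$ a deformation of $\fg_0^*\otimes\Z_q$. The same lemma lets us reverse the construction. So the points of level $s$ correspond bijectively to the pairs
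\[
(G^*,\ \co_s^\times t),
\]
where $G^*$ is a deformation of $\fg_0^*\otimes\Z_q$ with its $\co_E$-action and $t$ generates its Tate module. This bijection is Galois equivariant. The group $\co_E^\times$ fixes $G^*$, and acts on the choices of $\co_s^\times t$ transitively, with stabilizer $\co_s^\times$.

Apply Lemma \ref{Lem:maximal order} to $\fg_0^*$. If $E_0/\Q_p$ is unramified, there is just one $G^*$, the tensor product of a Lubin-Tate group with $\Z_q$. The Galois group acts on its Tate module with image $\co_{E_0}^\times$. This proves (a).

If $E_0/\Q_p$ is ramified, regard $E$ as a subfield of $M_0\subset C$. There is one $G^*$ for each CM type $\Phi$, namely the one for which $E$ acts on the Lie algebra through $\Phi$. It is defined over $W_0$, and its conjugate over $W$ has type $\overline\Phi$. Let $\chi$ be the Lubin-Tate character of $E$, which maps the absolute Galois group of $M_0$ onto $\co_E^\times$. The Tate module of $G^*$ and $\mathrm N_\Phi\circ\chi$ are crystalline characters with the same Hodge-Tate weight at each embedding of $E$. Their ratio is unramified, and hence trivial. This proves (b).
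\end{proof}

\subsection{The total proper intersection}

Let $n=2$. We recall three facts from \cite[\S\S2.1, 3.1, 4.1]{Ho}, all valid for every $p$. First, $\fY_0=\fY\cap\fM_0$. Second, there are coordinates $R_\fM=W[[x,y]]$ in which $\fM_0$ is defined by $y=0$. Third, by Gross and Keating, $\fY_0$ is a divisor in $\fM_0$ that is finite and flat over $W$, of degree
\[
\deg\fY_0=\begin{cases}(p^{c+1}+p^c-2)/(p-1)&\text{if $E_0/\Q_p$ is unramified},\\ 2(p^{c+1}-1)/(p-1)&\text{if $E_0/\Q_p$ is ramified}.\end{cases}
\]

\begin{Prop}\label{Prop:total}
We have
\[
\sum_{\fC\ \mathrm{proper}}\mult_\fY(\fC)\,I_\fM(\fC,\fM_0)=\bigl(c+\tfrac12\ord_p\disc E_0\bigr)\deg\fY_0 .
\]
\end{Prop}

\begin{proof}
The ideal of $\fY$ has two generators by Lemma \ref{Lem:obstruction}, and it has height two by Theorems \ref{A} and \ref{B}. Modulo $y$ it is principal. After changing generators it is $(a,yb)$, where $(a,y)$ is the ideal of $\fY_0$. The cycle of $\fY$ is then the sum of the cycles defined by $(a,y)$ and $(a,b)$.

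Horizontal components have multiplicity one. So the second cycle consists exactly of the proper components, with their multiplicities in $\fY$. Since $R_\fM/(a,b)$ is Cohen-Macaulay or zero, the sum in question is
\[
\length R_\fM/(a,b,y)=\length R_{\fY_0}/(b).
\]

On $\fY_0$ the elements $\delta_1$ and $\delta_2$ of Lemma \ref{Lem:differentials} restrict to the same element $\delta$, which is not a zero divisor. The Jacobian determinant of $(a,yb)$ restricts to $b\,\partial a/\partial x$. Compute the Fitting ideals of the differentials of $\fY$ and of $\fY_0$ by Lemma \ref{Lem:differentials}. In $R_{\fY_0}$ this gives
\[
(b\,\partial a/\partial x)=(\delta^2),\qquad(\partial a/\partial x)=(\delta).
\]
Hence $(b)=(\delta)$. The result follows from $\delta^2=p^{2c}\disc(\eta)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GK} E.~Goren and P.~Kassaei, \emph{Canonical subgroups over Hilbert modular varieties}, J. Reine Angew. Math. \textbf{670} (2012).

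\bibitem{Gr} B.~Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. \textbf{84} (1986).

\bibitem{HH} M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c con-Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990).

\bibitem{Ho} B.~Howard, \emph{Deforming endomorphisms of supersingular Barsotti-Tate groups}, arXiv:1202.6381.

\bibitem{Ho2} B.~Howard, \emph{Intersection theory on Shimura surfaces II}, Invent. Math. \textbf{183} (2011).

\bibitem{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge, 2006.

\bibitem{Ke} K.~Keating, \emph{Lifting endomorphisms of formal $A$-modules}, Compositio Math. \textbf{67} (1988).

\bibitem{KR1} S.~Kudla and M.~Rapoport, \emph{Arithmetic Hirzebruch-Zagier cycles}, J. Reine Angew. Math. \textbf{515} (1999).

\bibitem{KR2} S.~Kudla and M.~Rapoport, \emph{Special cycles on unitary Shimura varieties I. Unramified local theory}, Invent. Math. \textbf{184} (2011).

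\bibitem{LZ} C.~Li and W.~Zhang, \emph{On the arithmetic Siegel-Weil formula for GSpin Shimura varieties}, Invent. Math. \textbf{228} (2022).

\bibitem{LT} Y.~Liu and Y.~Tian, \emph{Supersingular locus of Hilbert modular varieties, arithmetic level raising and Selmer groups}, Algebra Number Theory \textbf{14} (2020).

\bibitem{OZ} F.~Oort and Th.~Zink, \emph{Families of $p$-divisible groups with constant Newton polygon}, Doc. Math. \textbf{7} (2002).

\bibitem{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. 141, Princeton, 1996.

\bibitem{SW} P.~Scholze and J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}, Ann. of Math. Stud. 207, Princeton, 2020.

\bibitem{Te} U.~Terstiege, \emph{Intersections of arithmetic Hirzebruch-Zagier cycles}, Math. Ann. \textbf{349} (2011).

\bibitem{TX} Y.~Tian and L.~Xiao, \emph{Tate cycles on some quaternionic Shimura varieties mod $p$}, Duke Math. J. \textbf{168} (2019).

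\bibitem{Zh} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. \textbf{185} (2017).

\bibitem{Zi} Th.~Zink, \emph{The display of a formal $p$-divisible group}, Ast\'erisque \textbf{278} (2002).

\end{thebibliography}

\end{document}
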